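\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fS}{\mathfrak S}

\newcommand{\alp}{\operatorname{alp}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\U}{\operatorname{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
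\newtheorem{thmA}{Theorem}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Weights of compact Lie groups via the Weyl group]
{Weights of compact Lie groups via centralisers in the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Malle and Semeraro showed that, at a good prime $\ell$, the
$\ell$-fusion system of a compact connected Lie group has as many weights as
the Weyl group $W$ has irreducible characters. We give a simpler proof, which
needs no classification of $\ell$-stubborn subgroups or of fusion systems, and
no character tables. It equates the number of weights with the total number of
Alperin weights of the centralisers of $\ell$-elements of $W$.
\end{abstract}


\maketitle

\section{Introduction}

This note gives a new proof of the following theorem of Kessar, Malle and
Semeraro \cite[Thm~1]{KMS24}:

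\begin{thmA}   \label{thm:main}
 Let $\cF$ be the $\ell$-fusion system of a compact connected Lie group $\bG$
 with Weyl group $W$. If the prime $\ell$ is good for $\bG$, then
 \[ \bw(\cF)=|\Irr(W)|. \]
\end{thmA}

The number of weights $\bw(\cF)$ is defined in Section~\ref{sec:prelim}. The
prime $\ell$ is \emph{good} if $\ZZ\Phi/\ZZ\Psi$ has no $\ell$-torsion for any
closed subsystem $\Psi$ of the root system $\Phi$ of $\bG$. This condition is
inherited by closed subsystems. For irreducible $\Phi$ it is empty in type $A$,
and it means $\ell\ge3$ in types $B,C,D$, $\ell\ge5$ in types
$G_2,F_4,E_6,E_7$, and $\ell\ge7$ in type $E_8$.
\medskip

For a finite group $X$, let $\alp(X)$ be the number of conjugacy classes of
its Alperin $\ell$-weights, in all blocks together. Alperin's Weight Conjecture
(AWC) equates $\alp(X)$ with $|\IBr(X)|$, the number of $\ell$-regular classes
of $X$. We derive Theorem~\ref{thm:main} from a formula which explains why the
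Weyl group appears:

\begin{thmA}   \label{thm:cent}
 Under the hypotheses of Theorem~\ref{thm:main},
 \[ \bw(\cF)=\sum_x \alp(C_W(x)), \]
 the sum being over the conjugacy classes of $\ell$-elements $x$ of $W$,
 including $x=1$.
\end{thmA}

Sorting the classes of $W$ by their $\ell$-parts gives
\begin{equation}   \label{eq:classes}
 |\Irr(W)|=\sum_x|\IBr(C_W(x))|,
\end{equation}
so it remains to know AWC for the groups $C_W(x)$. This reduces quickly to
groups with Sylow subgroups of order at most $\ell$, where it is a theorem of
Brauer, and to symmetric groups. The latter case is due to Alperin--Fong
\cite{AF90}; we include a short proof, based on the same lemma as
Theorem~\ref{thm:cent}. A proof of AWC for all finite groups has been announced
in \cite{OAI}, but we make no use of it.
\medskip

The argument in \cite{KMS24} goes through the simple groups type by type. For
classical groups it combines Oliver's classification of $\ell$-stubborn
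subgroups \cite{O94} with the equivariant Alperin--Fong combinatorics of
\cite{KMS}. For exceptional groups it uses the Oliver--Ruiz classification of
fusion systems \cite{OR}, the automisers found in \cite{S23}, and a table of
character counts. We instead sort the $\ell$-stubborn subgroups $\bP$ by the
Levi subgroup $\bL=C_\bG(\bP^\circ)$. The group $\bP\cap\bL$ turns out to be
determined by $\bL$ up to conjugacy, and a lemma on Steinberg modules then shows
that $\bL$ accounts for $\alp(N_\bG(\bL)/\bL)$ weights. The groups $\bP$ are
never listed, and the proof of Theorem~\ref{thm:cent} only distinguishes between
type $A$ and all other types. Besides textbook material, we quote only general
properties of $\ell$-toral subgroups from \cite{JMO} and \cite{BLO07}, which
\cite{KMS24} needs as well.
\medskip

Several of the ideas have precedents. Feng, Malle and Zhang \cite{FMZ} relate
the weights of finite reductive groups to Levi subgroups and relative Weyl
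groups, and type $A_{\ell^a-1}$ plays a special role there too. For
$\bG=\U(n)$, our Levi subgroups are those which index the modular generalised
Springer correspondence of Achar, Henderson, Juteau and Riche \cite{AHJR}.
Studying a radical subgroup $P$ through $\Omega_1(Z(P))$ is the method of Feng,
Yu and Zhang \cite{FYZ}. The lemma on Steinberg modules is an easy case of the
Dade--Glauberman--Nagao correspondence, as applied to weights by Navarro and
Tiep \cite{NT11}. Blocks of defect one were used for the present problem by
Semeraro \cite{S23}.
\medskip

Section~\ref{sec:prelim} collects lemmas valid at every prime. The two theorems
are proved in Section~\ref{sec:proof}, and Section~\ref{sec:bad} locates the
step which fails at bad primes.

\section{Preliminaries}   \label{sec:prelim}

Fix a prime $\ell$ and an algebraically closed field $k$ of characteristic
$\ell$. For a finite group $X$, we write $z(X)$ for the number of its
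irreducible characters of $\ell$-defect zero, or equivalently of simple
projective $kX$-modules. It vanishes if $O_\ell(X)\ne1$. For groups $Q\le G$ we
put $\Out_G(Q)=N_G(Q)/QC_G(Q)$.

\subsection{Stubborn subgroups.}
A compact Lie group $\bP$ is \emph{$\ell$-toral} if $\bP^\circ$ is a torus and
$\bP/\bP^\circ$ is an $\ell$-group. An $\ell$-toral subgroup $\bP$ of a compact
Lie group $\bH$ is \emph{$\ell$-stubborn} if $N_\bH(\bP)/\bP$ is finite and has
no non-trivial normal $\ell$-subgroup. Here $\bH$ may be disconnected, or even
finite.

\begin{lem}   \label{lem:stubborn}
 Let $\bP$ be $\ell$-stubborn in a compact Lie group $\bH$.
 \begin{enumerate}[\rm(a)]
  \item Every $\ell$-toral subgroup of $\bH$ normalised by $N_\bH(\bP)$ lies
   in $\bP$.
  \item $C_{\bH^\circ}(\bP)\le\bP$.
  \item If $\bH=\bH_1\times\bH_2$, then $\bP=\bP_1\times\bP_2$ with $\bP_i$
   $\ell$-stubborn in $\bH_i$.
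  \item $\bP\cap\bH^\circ$ is $\ell$-stubborn in $\bH^\circ$.
 \end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b) see \cite[Lemma~1.5]{JMO} and \cite[Lemma~7]{O94}. Part (c)
follows by applying (a) to the two projections of $\bP$.

For (d), put $\bR=\bP\cap\bH^\circ$ and $M=N_\bH(\bR)/\bR$. As
$N_\bH(\bP)\le N_\bH(\bR)$, the finite $\ell$-group $Q=\bP/\bR$ is
$\ell$-stubborn in $M$. It meets $M^\circ$ trivially, so $C_{M^\circ}(Q)=1$
by~(b). Like every $\ell$-toral subgroup, $Q$ normalises a maximal torus of $M$
\cite[Prop.~9.3]{BLO07}. If this torus were non-trivial, $Q$ would fix one of its
elements of order $\ell$. Hence $M$ is finite. Finally, by (a) the preimage of
$O_\ell(N_{\bH^\circ}(\bR)/\bR)$ lies in $\bP\cap\bH^\circ=\bR$.
\end{proof}

\subsection{From fusion systems to stubborn subgroups.}
A group is \emph{discrete $\ell$-toral} if it has a normal subgroup
$(\ZZ/\ell^\infty)^r$ of finite $\ell$-power index. Every compact Lie group
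$\bG$ has a \emph{Sylow $\ell$-subgroup} $S$, that is, a discrete $\ell$-toral
subgroup containing a conjugate of every other one. The $\ell$-fusion system
$\cF=\cF_S(\bG)$ consists of the subgroups of $S$ and the conjugation maps
between them. By definition,
\[ \bw(\cF)=\sum_Q z(\Out_\bG(Q)), \]
summed over the $\bG$-classes of subgroups $Q\le S$ which are $\cF$-centric and
$\cF$-radical. We use the following facts from
\cite[Secs~1, 2, 8 and~9]{BLO07}.
\begin{itemize}
\item For $Q\le S$ the group $\Out_\bG(Q)$ is finite. The subgroup $Q$ is
 $\cF$-radical if and only if $O_\ell(\Out_\bG(Q))=1$, and $\cF$-centric if and
 only if it contains all $\ell$-elements of $C_\bG(Q)$.
\item No proper subgroup of a discrete $\ell$-toral group is self-normalising.
\item The closure of a discrete $\ell$-toral subgroup of $\bG$ is $\ell$-toral.
 The Sylow $\ell$-subgroups $Q$ of an $\ell$-toral group $\bP\le\bG$ are its
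 dense discrete $\ell$-toral subgroups containing all $\ell$-elements of
 $\bP^\circ$. They are conjugate in $\bP$, and
 $\Out_\bG(Q)\cong\Out_\bG(\bP)$.
\end{itemize}

The next lemma is standard (compare \cite[Sec.~2]{KMS24} and
\cite[Sec.~4]{BCGLS}).

\begin{lem}   \label{lem:translate}
 If $\bG$ is connected, then $\bw(\cF)=\sum_\bP z(N_\bG(\bP)/\bP)$, summed over
 the classes of $\ell$-stubborn subgroups of $\bG$.
\end{lem}

\begin{proof}
Let $\bP$ be $\ell$-stubborn, with Sylow $\ell$-subgroup $Q$; we may assume
$Q\le S$. Then $C_\bG(Q)=C_\bG(\bP)=Z(\bP)$ by Lemma~\ref{lem:stubborn}(b). So
$Q$ is $\cF$-centric and $\cF$-radical, with $\Out_\bG(Q)\cong N_\bG(\bP)/\bP$.
The classes of $\bP$ and of $Q$ determine each other.

Conversely, let $Q$ be $\cF$-centric and $\cF$-radical, with closure $\bP$.
Together with the $\ell$-elements of $\bP^\circ$ it generates a Sylow
$\ell$-subgroup $Q'$ of $\bP$. The normal $\ell$-subgroup $N_{Q'}(Q)$ of
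$N_\bG(Q)$ has trivial image in $\Out_\bG(Q)$, so it equals $QC_{Q'}(Q)=Q$.
Thus $Q=Q'$. As all $\ell$-elements of $C_\bG(\bP)$ lie in $\bP$, the compact Lie
group $C_\bG(\bP)/Z(\bP)$ has no element of order $\ell$, and so is a finite
$\ell'$-group. It is the kernel of the surjection
$N_\bG(\bP)/\bP\to\Out_\bG(\bP)\cong\Out_\bG(Q)$. Hence $\bP$ is
$\ell$-stubborn.
\end{proof}

\subsection{Weights of finite groups.}
A \emph{weight} of a finite group $X$ is a pair consisting of an $\ell$-subgroup
$Q$ and a defect zero character of $N_X(Q)/Q$; such a $Q$ is $\ell$-stubborn.
The number of classes of weights is
\[ \alp(X)=\sum_Q z(N_X(Q)/Q), \]
summed over the classes of $\ell$-subgroups of $X$. By
Lemma~\ref{lem:stubborn}(a) and~(c), $\alp(X)$ is unchanged on factoring out a
normal $\ell$-subgroup, and is multiplicative on direct products. The number
$|\IBr(X)|$ has the same two properties.

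\begin{lem}   \label{lem:little}
 Let $X=A\rtimes Y$ be finite, with $A$ an abelian $\ell'$-group. Then
 \[ \alp(X)=\sum_\lambda\alp(Y_\lambda)\quad\text{and}\quad
    |\IBr(X)|=\sum_\lambda|\IBr(Y_\lambda)|, \]
 where $\lambda$ runs over $\Irr(A)$ modulo $Y$, and $Y_\lambda$ is its
 stabiliser.
\end{lem}

\begin{proof}
By Clifford theory $kX$ is Morita equivalent to $\prod_\lambda kY_\lambda$. This
gives the second formula, and also its analogue for $z$. The classes of
$\ell$-subgroups of $X$ correspond bijectively to those of $Y$. For an
$\ell$-subgroup $Q\le Y$ we have $N_X(Q)/Q=C_A(Q)\rtimes N_Y(Q)/Q$, and
$\Irr(C_A(Q))$ identifies with $\Irr(A)^Q$ since $A=C_A(Q)\times[A,Q]$. So both
sides of the first formula equal $\sum z(N_{Y_\lambda}(Q)/Q)$, summed over the
$Y$-orbits of pairs $(Q,\lambda)$ with $Q\le Y_\lambda$.
\end{proof}

Our main tool rests on two classical properties of a direct product $K$ of
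groups of the form $\SL_c(\ell)$ or $\Sp_{2a}(\ell)$. The Steinberg character is
the only irreducible character of $K$ of $\ell$-defect zero, and it occurs
exactly once in the permutation character on $\Syl_\ell(K)$, that is, on the
cosets of a Borel subgroup (see \cite[Chaps~8 and~9]{Hu06}).

\begin{lem}   \label{lem:steinberg}
 Let such a group $K$ be normal in a finite group $M$. Then $M$ has exactly
 $\alp(M/K)$ classes of weights $(Q,\varphi)$ with $Q\cap K=1$.
\end{lem}

\begin{proof}
Let $e\in kK$ be the idempotent of the Steinberg block. Fix an $\ell$-subgroup
$H/K$ of $M/K$. We must show that the complements $Q$ to $K$ in $H$ together
contribute $z(N_M(H)/H)$ classes of weights.

Since $H/K$ is an $\ell$-group, $e$ is a block of $H$, and its defect groups are
complements to $K$. Conversely, a block of $H$ with a defect group meeting $K$
trivially covers a block of $K$ of defect zero, and so equals $e$ (see
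\cite[Chap.~9]{Na98} for these facts). For any complement $Q$ we have
$N_H(Q)=Q\times C_K(Q)$. By Brauer's First Main Theorem, $z(C_K(Q))$ is therefore
$1$ if $Q$ is a defect group of $e$, and $0$ otherwise. Now $C_K(Q)$ embeds as a
normal subgroup in $N_M(Q)/Q$, and simple projective modules restrict to sums of
simple projective modules on normal subgroups. So only the defect groups of $e$
contribute. They form one $H$-class; let $Q$ be one of them. The Frattini
argument gives $N_M(Q)/QC_K(Q)\cong N_M(H)/H$.

The $kM$-module $V=e\cdot k[\Syl_\ell(K)]$ is a summand of a permutation module
and extends the Steinberg module. Applying the Brauer construction to the
$M$-equivariant isomorphism $kKe\cong\End_k(V)$ gives
\[ kC_K(Q)\Br_Q(e)\cong\End_k(V(Q)) \]
(see \cite[\S27]{Th95}), and $\Br_Q(e)\ne0$ by the choice of $Q$. Thus the unique
simple projective $kC_K(Q)$-module extends to the module $V(Q)$ of $N_M(Q)/Q$.
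By Clifford theory, tensoring with $V(Q)$ is a bijection from the simple
projective modules of $N_M(Q)/QC_K(Q)$ to those of $N_M(Q)/Q$. Hence
$z(N_M(Q)/Q)=z(N_M(H)/H)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:cent}}
\label{sec:proof}

An element of the Weyl group of a compact connected Lie group is
\emph{elliptic} if it has only finitely many fixed points on the maximal torus.
The link between $\bG$ and $W$ is that finite $\ell$-stubborn subgroups and
elliptic $\ell$-elements occur in the same groups. The subgroups which arise are
the images of the Heisenberg groups $\Gamma^U_{\ell^a}$ of \cite{O94}.

\begin{prop}   \label{prop:cuspidal}
 Let $\bH$ be a compact connected Lie group with trivial centre for which $\ell$
 is good. The following are equivalent:
 \begin{enumerate}[\rm(i)]
  \item $\bH$ has a finite $\ell$-stubborn subgroup $E$;
  \item the Weyl group of $\bH$ has an elliptic $\ell$-element $x$;
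  \item $\bH\cong\prod_{i=1}^r\PU(\ell^{a_i})$ for some $r\ge0$ and $a_i\ge1$.
 \end{enumerate}
 If they hold, then $E$ and $x$ are unique up to conjugacy,
 $N_\bH(E)/E\cong\prod_i\Sp_{2a_i}(\ell)$, and the centraliser of $x$ in the
 Weyl group is an $\ell$-group.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stubborn}(c) we may assume that $\bH$ is simple. Then any $E$
as in (i) is non-trivial.

Suppose that $\bH$ is not of type $A$; we show that (i) and (ii) both fail. As
$\ell$ is good, the simply connected cover $\tilde\bH$ has centre of order prime
to $\ell$. Let $s\in\tilde\bH$ have order $\ell$. Its centraliser $C(s)$ is
connected, like every element centraliser in a simply connected compact group
\cite{Bo61}. If $\Phi$ is the root system of $\tilde\bH$ with respect to a
maximal torus containing $s$, then that of $C(s)$ is the closed subsystem
$\Psi=\{\alpha\mid\alpha(s)=1\}$. As $s$ is not central, evaluation at $s$ is a
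character of order $\ell$ of $\ZZ\Phi/\ZZ\Psi$. This group has no $\ell$-torsion,
so it must be infinite. Therefore $Z(C(s))$ is infinite.

Now a finite $\ell$-subgroup $E\ne1$ of $\bH$ lifts isomorphically to
$\tilde\bH$. Taking $s$ in the centre of the lift, we see that $Z(C(s))$
centralises $E$, so $E$ is not $\ell$-stubborn. Likewise an $\ell$-element $x$ of
the Weyl group fixes some $s$ of order $\ell$ in the maximal torus of
$\tilde\bH$. It is then represented in $C(s)$, so it fixes $Z(C(s))$ pointwise
and is not elliptic.

It remains to treat $\bH=\PU(n)$. The elliptic elements of $\fS_n$ are the
$n$-cycles, which proves all assertions about $x$. Let $E$ be as in (i), and put
$A=\Omega_1(Z(E))$. Commutators of lifts to $\U(n)$ define an alternating form on
$A$. The lifts of its radical commute, so they split $\CC^n$ into joint
eigenspaces. The unitary maps which are scalar on each of these give a torus of
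$\bH$ normalised by $N_\bH(E)$. By Lemma~\ref{lem:stubborn}(a) this torus is
trivial, and hence so is the radical. Thus $A$ is a symplectic space, of order
$\ell^{2a}$ say.

Lifts of order $\ell$ of a symplectic basis of $A$ satisfy the Weyl commutation
relations. By the finite Stone--von Neumann theorem, these relations have a
unique irreducible unitary representation, of degree $\ell^a$. So
$\CC^n=\CC^{\ell^a}\otimes\CC^m$, with the lifts acting irreducibly on the first
factor. An element of $C_\bH(A)$ defines a character of $A$ by commutators of
lifts, and multiplying it by a suitable element of $A$ makes this character
trivial. By Schur's lemma, $C_\bH(A)=A\times\PU(m)$. Hence
$E=A\times(E\cap\PU(m))$, and the second factor is trivial because
$A=\Omega_1(Z(E))$. Then $\PU(m)$ centralises $E$, which forces $m=1$ and
$n=\ell^a$.

Conversely, let $n=\ell^a$. The Stone--von Neumann theorem provides a symplectic
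subgroup $A\le\bH$ of order $\ell^{2a}$, and shows that every isometry between
two such subgroups is induced by conjugation in $\bH$. As $C_\bH(A)=A$, we get
$N_\bH(A)/A\cong\Sp_{2a}(\ell)$. So $A$ is $\ell$-stubborn, and unique up to
conjugacy.
\end{proof}

A \emph{Levi subgroup} of $\bG$ is the centraliser $\bL$ of a torus. It is
connected, it equals $C_\bG(Z(\bL)^\circ)$, and primes good for $\bG$ are good
for $\bL$. We call $\bL$ \emph{cuspidal} if $\bL/Z(\bL)$ satisfies the conditions
of Proposition~\ref{prop:cuspidal}.

\begin{proof}[Proof of Theorem~\ref{thm:cent}]
We show that both sides are equal to
\begin{equation}   \label{eq:levi}
 \sum_\bL\alp(N_\bG(\bL)/\bL),
\end{equation}
summed over the classes of cuspidal Levi subgroups of $\bG$.

\emph{The left hand side.} Let $\bP$ be $\ell$-stubborn in $\bG$. The Levi
subgroup $\bL=C_\bG(\bP^\circ)$ is the identity component of $N_\bG(\bP^\circ)$,
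and the latter group contains $N_\bG(\bP)$. By Lemma~\ref{lem:stubborn}(d)
and~(b), the group $C_\bP(\bP^\circ)=\bP\cap\bL$ is $\ell$-stubborn in $\bL$ and
contains $Z(\bL)$. Since $\bP^\circ\le Z(\bL)$, it is the preimage of a finite
$\ell$-stubborn subgroup of $\bL/Z(\bL)$. In particular $\bL$ is cuspidal.

Now fix a cuspidal $\bL$, and let $\bR\le\bL$ be the preimage of a finite
$\ell$-stubborn subgroup of $\bL/Z(\bL)$. We have
$Z(\bL)=Z(\bL)^\circ Z([\bL,\bL])$, and the second factor is an $\ell$-group
by~(iii). So $\bR$ is $\ell$-toral, with $C_\bG(\bR^\circ)=\bL$. Put
\[ M=N_\bG(\bR)/\bR\quad\text{and}\quad K=N_\bL(\bR)/\bR. \]
By Proposition~\ref{prop:cuspidal}, $K$ is a direct product of groups
$\Sp_{2a}(\ell)$, and $\bR$ is unique up to $\bL$-conjugacy. The Frattini
argument gives $M/K\cong N_\bG(\bL)/\bL$; in particular $M$ is finite.

Every $\ell$-stubborn subgroup whose Levi subgroup is conjugate to $\bL$ thus has
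a conjugate $\bP$ with $C_\bP(\bP^\circ)=\bR$. The $\ell$-toral groups $\bP$
satisfying this equation are exactly the preimages of the $\ell$-subgroups
$Q\le M$ with $Q\cap K=1$. An element of $\bG$ conjugating one of them to another
normalises $\bR$. So their $\bG$-classes correspond to the $M$-classes of such
$Q$, and $N_\bG(\bP)/\bP=N_M(Q)/Q$. This group has no character of defect zero
unless $\bP$ is $\ell$-stubborn. By Lemma~\ref{lem:steinberg}, the class of $\bL$
therefore contributes $\alp(M/K)$ to the sum in Lemma~\ref{lem:translate}. Hence
$\bw(\cF)$ equals~\eqref{eq:levi}.

\emph{The right hand side.} Write $W=N_\bG(\bT)/\bT$, and attach to each
$\ell$-element $x\in W$ the Levi subgroup $\bL_x=C_\bG((\bT^x)^\circ)$. For a
Levi subgroup $\bL\ge\bT$ with Weyl group $W_\bL$, we have $\bL_x=\bL$ if and
only if $x$ lies in $W_\bL$ and is elliptic for $\bL/Z(\bL)$. By
Proposition~\ref{prop:cuspidal}, such $x$ exist precisely when $\bL$ is cuspidal,
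and then they form one $W_\bL$-class.

By the conjugacy of maximal tori, the $\bG$-classes of Levi subgroups correspond
to the $W$-classes of those containing $\bT$, and
$N_\bG(\bL)/\bL\cong N_W(\bL)/W_\bL$. So $x\mapsto\bL_x$ is a bijection from the
classes of $\ell$-elements of $W$ to the classes of cuspidal Levi subgroups. For
$\bL=\bL_x$ the Frattini argument gives $N_W(\bL)=W_\bL C_W(x)$, whence
\[ N_\bG(\bL)/\bL\cong C_W(x)/C_{W_\bL}(x). \]
As $C_{W_\bL}(x)$ is an $\ell$-group, $\alp(N_\bG(\bL)/\bL)=\alp(C_W(x))$.
\end{proof}

A second application of Lemma~\ref{lem:steinberg} gives the numerical form of
the theorem of Alperin and Fong \cite{AF90}.

\begin{prop}   \label{prop:sym}
 For all $n$ and all primes $\ell$ we have $\alp(\fS_n)=|\IBr(\fS_n)|$.
\end{prop}

\begin{proof}
Put $f(t)=\sum_{n\ge0}\alp(\fS_n)t^n$ and $p(t)=\prod_{i\ge1}(1-t^i)^{-1}$. The
defect zero characters of symmetric groups are labelled by the $\ell$-cores, so
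the core--quotient bijection gives $\sum_nz(\fS_n)t^n=p(t)/p(t^\ell)^\ell$ (see
\cite[\S2.7]{JK81}). Splitting off the fixed points of a weight subgroup, we see
that $f(t)$ is the product of this series with the series counting the classes
of weights $(P,\varphi)$ in which $P$ has no fixed point.

For an $\ell$-subgroup $P\le\fS_n$, let $\rho(P)$ be the direct product of the
transitive constituents of $\Omega_1(Z(P))$. These are regular elementary abelian
groups. Let $P$ be $\ell$-stubborn without fixed points, and put $R=\rho(P)$.
Then $N_{\fS_n}(P)\le N_{\fS_n}(R)$. By Lemma~\ref{lem:stubborn}(a), $P$ contains
$R$ and is the product of its own transitive constituents; so $R$ has no fixed
point either. Thus $R$ is self-centralising, its class is determined by the
numbers $m_c$ of its orbits of length $\ell^c$ for $c\ge1$, and
\[ M:=N_{\fS_n}(R)/R\cong\prod_{c\ge1}\GL_c(\ell)\wr\fS_{m_c}. \]

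Fix any $R$ of this shape and let $K=\prod_c\SL_c(\ell)^{m_c}\unlhd M$. We claim
that an $\ell$-stubborn subgroup $Q=P/R$ of $M$ satisfies $\rho(P)=R$ if and only
if $Q\cap K=1$. For an orbit $\Delta$ of $R$, let $R_\Delta$ be the corresponding
factor of $R$, and $Q_\Delta\le\SL(R_\Delta)$ the group induced on it by the
stabiliser of $\Delta$ in $Q$. We have $\rho(P)=R$ exactly when $Z(P)=C_R(Q)$
projects onto every $R_\Delta$, that is, when every $Q_\Delta$ is trivial. But
$\prod_\Delta Q_\Delta$ is an $\ell$-subgroup of $K$ which contains $Q\cap K$ and
is normalised by $N_M(Q)$. By Lemma~\ref{lem:stubborn}(a) it equals $Q\cap K$,
and the claim follows.

By Lemma~\ref{lem:steinberg}, the class of $R$ therefore accounts for
$\prod_c\alp(C_{\ell-1}\wr\fS_{m_c})$ classes of weights. By
Lemma~\ref{lem:little}, $\sum_m\alp(C_{\ell-1}\wr\fS_m)t^m=f(t)^{\ell-1}$. Hence
\[ f(t)=\frac{p(t)}{p(t^\ell)^\ell}\prod_{c\ge1}f(t^{\ell^c})^{\ell-1}. \]
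This recursion has only one solution with constant term $1$. The series
$p(t)/p(t^\ell)$ is such a solution, since for it the product telescopes to
$p(t^\ell)^{\ell-1}$. It counts the partitions with no part divisible by $\ell$,
that is, the $\ell$-regular classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cent} and \eqref{eq:classes}, it suffices to show that
$\alp(X)=|\IBr(X)|$ for $X=C_W(x)$, where $x$ is an $\ell$-element. Both numbers
are multiplicative, so we may take $W$ irreducible.

If $W$ is exceptional, then $\ell^2\nmid|W|$ because $\ell$ is good. The claim is
trivial for an $\ell'$-group, so let $X$ have a Sylow subgroup $D$ of order
$\ell$. By Brauer's theory of blocks of defect one \cite{Br42}, the number of
non-projective simple $kX$-modules is $|\IBr(N_X(D))|=z(N_X(D)/D)$, as required.

Otherwise $W=A\rtimes\fS_n$, where either $A=1$, or $\ell$ is odd and $A$ is the
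group of all, or of all even, sign changes. We may assume $x\in\fS_n$. The cycles
of $x$ generate a normal $\ell$-subgroup of $X$ with quotient $C_A(x)\rtimes Y$,
where $Y$ is the group of length-preserving permutations of the set $\Gamma$ of
cycles of $x$ (including those of length one). If $A\ne1$ then all cycles have
odd length, so $C_A(x)$ is the group of all, or of all even, sign changes on
$\Gamma$. Its characters correspond to the subsets $I\subseteq\Gamma$, or to the
unordered pairs $\{I,\Gamma\setminus I\}$, respectively. So in every case the
stabiliser in $Y$ of a character of $C_A(x)$ has the form $Y'$ or $Y'\wr C_2$,
with $Y'$ a product of symmetric groups, and the second form occurs only for odd
$\ell$.

By Lemma~\ref{lem:little} it is enough to treat these stabilisers.
Proposition~\ref{prop:sym} gives $\alp(Y')=|\IBr(Y')|=:u$. Both the classes of
weights and the simple modules of $Y'\times Y'$ are then indexed by the ordered
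pairs from a set of size $u$, with $C_2$ interchanging the entries. For odd
$\ell$, Clifford theory shows that on passing to $Y'\wr C_2$ each fixed pair
yields two objects and each other orbit yields one. Both numbers for
$Y'\wr C_2$ therefore equal $2u+\binom u2$.
\end{proof}

\section{Bad primes}   \label{sec:bad}

The hypothesis on $\ell$ entered twice: in Proposition~\ref{prop:cuspidal}, to
exclude simple factors not of type $A$, and in the last proof, to keep the
verification of AWC elementary. The first use is essential.

\begin{exmp}
 Take $\bG=\Sp(2)$ and $\ell=2$. Then $W$ is dihedral of order $8$, and each of
 its five classes contributes $1$ to the sum in Theorem~\ref{thm:cent}. However,
 $\bw(\cF)=4$ by \cite[Ex.~4.2]{KMS24}. So AWC holds here for all the groups
 $C_W(x)$, while the formula of Theorem~\ref{thm:cent} fails.
\end{exmp}

\end{document}
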